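\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\ord}{ord}

\title{Exact Positivstellens\"atze for Semirings on Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

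\begin{document}
\maketitle

\begin{abstract}
We prove a denominator-free Positivstellensatz for the tensor product of an Archimedean semiring or quadratic module with an arbitrary convex cone. It extends the cylinder theorem of Schm\"udgen and Sch\"otz to all commutative unital real algebras, which answers their question. It also replaces positivity of the leading coefficient by an explicit necessary and sufficient condition. For polynomials with zeros we give a test on Taylor coefficients that describes the cylinder semiring exactly up to denominators $(1+z^2)^\ell$. No denominator is needed for primitive polynomials on a line or half-line. None is ever needed if and only if the semiring has Riesz interpolation. As an application we characterize the sums of products of nonnegative univariate polynomials on boxes and strips.
\end{abstract}

\section{Introduction}

Cylinders with compact cross-section are among the few non-compact sets for which Positivstellens\"atze without denominators are known. Such results are due to V.~Powers \cite{Po} for preorderings and to P.~Escorcielo and D.~Perrucci \cite{EP1,EP2} for quadratic modules. K.~Schm\"udgen and M.~Sch\"otz treated semirings. Let $\S$ be an Archimedean semiring of a \emph{finitely generated} algebra $\A$, let $\K$ be its set of positive characters, and let $\Pos(J)$ be the cone of polynomials that are nonnegative on an unbounded closed set $J\subseteq\RR$. By \cite[Theorem 11.1]{SS}, a polynomial $a=\sum_{i=0}^{2k}a_iz^i\in\A[z]$ lies in $\epsilon(1+z^2)^k+\S\otimes\Pos(J)$ for some $\epsilon>0$ if and only if $a>0$ on $\K\times J$ and $a_{2k}>0$ on $\K$. They ask whether finite generation can be dropped.

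All these theorems require strict positivity both on the cylinder and at infinity. M.~Marshall's strip theorem \cite{M10} requires neither, but it concerns the full preordering and a one-dimensional cross-section; see also \cite{NP,SW}. Our purpose is to determine what $\S\otimes\Pos(J)$ contains when these assumptions are removed.

The first result (Theorem~\ref{tensor}) holds for any algebra $\A$, any convex cone $P$ and any $e\in P$. An element $a$ lies in $\epsilon e+\S\otimes P$ for some $\epsilon>0$ if and only if the same is true of each of its fibres and $a+\lambda e\in\S\otimes P$ for \emph{some} real $\lambda$. In particular, once the tensor product certifies one lower bound of a polynomial, it certifies every bound below the infimum. Taking $e=(1+z^2)^k$ answers the question of \cite{SS}, in any number of variables. Taking $e=1$ leads to Theorem~\ref{strict}: a polynomial $a=\sum_{i=0}^da_iz^i$ lies in $\epsilon+\S\otimes\Pos(J)$ for some $\epsilon>0$ if and only if $a>0$ on $\K\times J$ and
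\[
\sigma^ia_i\in\S+\Lin\{a_{i+1},\dots,a_d\},\qquad i=1,\dots,d,
\]
for each sign $\sigma$ such that $\sigma J$ is unbounded above. Both theorems are also valid for Archimedean quadratic modules. Unlike \cite{EP1,EP2}, we give no degree bounds.

We then allow zeros. Imposing the analogous condition on the Taylor coefficients at every point of $J$ and at infinity gives a notion that we call Taylor positivity. It is equivalent to $(1+z^2)^\ell a\in\S\otimes\Pos(J)$ for some $\ell$ (Theorem~\ref{denom}). We show that $\ell=0$ suffices if $J$ is a line or half-line and the coefficients of $a$ generate the unit ideal (Theorem~\ref{primitive}). One would like $\ell=0$ to suffice for all $a$ and $J$. This is false in general: it holds exactly when $\S$ has the Riesz interpolation property (Theorem~\ref{riesz}). In \cite[Proposition 8.9]{SS} denominators were removed for filtered simplicial cones, which have this property. Finally we obtain a counterpart of the strip theorem for semirings (Theorem~\ref{box}).

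Several of our tools are known. If $e$ is an order unit, the proof of Theorem~\ref{tensor} reduces to the classical partition of unity argument for tensor products with a space of continuous functions, cf.\ \cite{NaP}. Related Positivstellens\"atze under order unit assumptions appear in \cite{S24,W}. Theorem~\ref{primitive} uses the method of pure states of Goodearl and Handelman, in the form developed by Burgdorf, Scheiderer and Schweighofer \cite{BSS}. Theorem~\ref{riesz} uses ideas from the theory of dimension groups \cite{EHS,G} and the test square of Namioka and Phelps \cite{NaP}.

Section~\ref{s:basic} fixes notation, and Section~\ref{s:tensor} treats general tensor products. Taylor positivity is introduced in Section~\ref{s:taylor}. It is applied to strictly positive polynomials in Section~\ref{s:strict} and to polynomials with zeros in Sections~\ref{s:prim} and~\ref{s:riesz}. Section~\ref{s:box} deals with boxes and strips. The examples in Section~\ref{s:ex} mark the limits of the results.

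In what follows $\A$ is an \textbf{arbitrary commutative unital $\RR$-algebra}.

\section{Definitions and Preliminary Facts}\label{s:basic}

A convex cone $\C$ in a real vector space $E$ is \emph{generating} if $E=\C-\C$, and \emph{pointed} if $\C\cap(-\C)=\{0\}$. A convex cone $\C\ni1$ of $\A$ is a \emph{semiring} if it is closed under multiplication, and a \emph{quadratic module} if it is closed under multiplication by squares. It is \emph{Archimedean} if $\A=\C+\RR1$. In that case the set $\K$ of unital homomorphisms $\varphi\colon\A\to\RR$ with $\varphi(\C)\subseteq[0,\infty)$ is a compact Hausdorff space in the weak topology. We view elements of $\A$ as functions on $\K$. They are dense in $C(\K,\RR)$ by the Stone--Weierstrass theorem.

The \emph{Archimedean Positivstellensatz} of Krivine and Jacobi reads as follows; see \cite[Theorem 5.4.4]{M08} or \cite[Sections 2 and 3]{SS}.

\begin{proposition}\label{arch}
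Let $\C$ be an Archimedean semiring or an Archimedean quadratic module of $\A$. If $b\in\A$ and $b>0$ on $\K$, then $b\in\epsilon+\C$ for some $\epsilon>0$.
\end{proposition}

For convex cones $\C\subseteq E$ and $P\subseteq V$, the cone $\C\otimes P\subseteq E\otimes V$ consists of the finite sums of elements $cp:=c\otimes p$ with $c\in\C$ and $p\in P$. A linear functional $L$ on $V$ maps $a\in E\otimes V$ to an element $L(a)\in E$. If $E=\A$, we identify $p$ with $1\otimes p$, and we call $a_\varphi:=(\varphi\otimes\mathrm{id})(a)\in V$ the \emph{fibre} of $a$ at $\varphi\in\K$. For $J\subseteq\RR^n$, the cone of polynomials that are nonnegative on $J$ is denoted by $\Pos(J)$.

For an element $c$ of a convex cone $\C\subseteq E$ we put
\[
O(c):=\{x\in E\mid\lambda c\pm x\in\C\text{ for some }\lambda>0\}.
\]
This is a linear subspace, and $O(c)\subseteq O(c+c')$ for $c'\in\C$. If a bilinear product maps two cones into a third, then
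\begin{equation}\label{Oprod}
O(c_1)\,O(c_2)\subseteq O(c_1c_2),
\end{equation}
because $2(c_1c_2\pm x_1x_2)=(c_1+x_1)(c_2\pm x_2)+(c_1-x_1)(c_2\mp x_2)$.

\begin{proposition}\label{pure}
Let $\S$ be an Archimedean semiring of $\A$, let $N$ be a convex cone in an $\A$-module with $\S N\subseteq N$, and let $u\in N$. Then $O(u)$ is a submodule. For each $a\in O(u)\setminus N$ there are $\varphi\in\K$ and a linear functional $\Phi$ on $O(u)$, nonnegative on $N\cap O(u)$, such that
\[
\Phi(u)=1,\qquad\Phi(a)\le0,\qquad\Phi(bm)=\varphi(b)\Phi(m)\quad(b\in\A,\ m\in O(u)).
\]
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{Oprod} and $O(1)=\A$. By the Effros--Handelman--Shen criterion \cite[Theorem 2.5]{BSS}, the convex set of positive functionals on $O(u)$ with value $1$ at $u$ has an extreme point $\Phi$ with $\Phi(a)\le0$. We argue as in \cite[Proposition 4.1]{BSS}. If $s,1-s\in\S$, then $\Phi$ is the sum of the positive functionals $\Phi(s\,\cdot)$ and $\Phi((1-s)\,\cdot)$. A positive functional that vanishes at $u$ is zero, so extremality gives $\Phi(sm)=\Phi(su)\Phi(m)$. Such elements $s$ span $\A$. Hence $\varphi(b):=\Phi(bu)$ has the required properties.
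\end{proof}

The next lemma, a variant of the Basic Lemma of \cite{KMS}, lets us treat semirings and quadratic modules together.

\begin{lemma}\label{basic}
Let $\C$ be as in Proposition~\ref{arch}. If $c\in\C$, $r\in\A$ and $cr<1$ on $\K$, then $c-c^2r\in\C$.
\end{lemma}

\begin{proof}
For a semiring this follows from $1-cr\in\C$. For a quadratic module, rescale $c$ and $r$ so that $0\le c\le1$ on $\K$. We have
\[
c-c^2r=c(1-c)^{2n}+c^2b_n,\qquad b_n:=\sum\nolimits_{i<2n}(1-c)^i-r.
\]
On $\K$ the sequence $b_n$ increases pointwise to $1/c-r\in(0,\infty]$. By compactness some $b_n$ is strictly positive on $\K$, so $b_n\in\C$.
\end{proof}

\section{A Positivstellensatz for Tensor Products}\label{s:tensor}

\begin{theorem}\label{tensor}
Let $\C$ be an Archimedean semiring or an Archimedean quadratic module of $\A$. Let $P$ be a convex cone in a real vector space $V$, and let $e\in P$. For $a\in\A\otimes V$ the following are equivalent:
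\begin{enumerate}
\item For each $\varphi\in\K$ there is $\epsilon_\varphi>0$ with $a_\varphi\in\epsilon_\varphi e+P$, and $a+\lambda e\in\C\otimes P$ for some $\lambda\in\RR$.
\item $a\in\epsilon e+\C\otimes P$ for some $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii): We may assume $\lambda>0$. Write $a+\lambda e=\sum_{j=1}^mc_jq_j$ with $c_j\in\C$ and $q_j\in P$. For $\varphi\in\K$ put $x_{\varphi j}:=\frac{\lambda}{\lambda+\epsilon_\varphi}\varphi(c_j)\ge0$. Then
\[
p_\varphi:=\sum\nolimits_jx_{\varphi j}q_j-\lambda e=\frac{\lambda}{\lambda+\epsilon_\varphi}(a_\varphi-\epsilon_\varphi e)\in P.
\]
Let $I_\varphi:=\{j\mid x_{\varphi j}>0\}$. The set
\[
U_\varphi:=\{\psi\in\K\mid\psi(c_j)>x_{\varphi j}\text{ for all }j\in I_\varphi\}
\]
is an open neighbourhood of $\varphi$. Choose finitely many of these sets that cover $\K$, and a continuous partition of unity $(\rho_\varphi)$ with $\operatorname{supp}\rho_\varphi\subseteq U_\varphi$. From now on $\varphi$ runs through this finite index set.

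Put $g_\varphi:=\prod_{j\in I_\varphi}c_j^2$. For $j\in I_\varphi$, let $g_{\varphi j}$ be the same product without the factor $c_j^2$. Since $g_\varphi>0$ on $U_\varphi$, the function $\eta_\varphi:=\rho_\varphi/g_\varphi$, extended by zero, is continuous on $\K$. For each $j$, the continuous function
\[
c_j\sum\nolimits_{\varphi:\,j\in I_\varphi}x_{\varphi j}\,g_{\varphi j}\,\eta_\varphi
\]
vanishes where $c_j=0$, and elsewhere it equals $\sum_\varphi\rho_\varphi x_{\varphi j}/c_j<1$. So its maximum is less than $1$. We can therefore choose $h_\varphi\in\A$ with $h_\varphi>\eta_\varphi$ on $\K$, so close to $\eta_\varphi$ that the elements
\[
r_j:=\sum\nolimits_{\varphi:\,j\in I_\varphi}x_{\varphi j}\,g_{\varphi j}\,h_\varphi
\]
satisfy $c_jr_j<1$ on $\K$.

By Proposition~\ref{arch} we have $h_\varphi\in\C$. Hence $u_\varphi:=g_\varphi h_\varphi\in\C$, whether $\C$ is a semiring or a quadratic module. From $\sum_\varphi x_{\varphi j}u_\varphi=c_j^2r_j$ we obtain the identity
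\[
a=\sum_\varphi u_\varphi\,p_\varphi+\sum_j(c_j-c_j^2r_j)\,q_j+\lambda\Big(\sum_\varphi u_\varphi-1\Big)e.
\]
The first two sums lie in $\C\otimes P$, the second by Lemma~\ref{basic}. On $\K$ we have $u_\varphi\ge\rho_\varphi$, with strict inequality on $U_\varphi$. Thus the coefficient of $e$ is strictly positive on $\K$, and it lies in $\epsilon+\C$ for some $\epsilon>0$.
\end{proof}

\begin{corollary}\label{several}
Let $\C$ be as in Theorem~\ref{tensor}, let $J\subseteq\RR^n$, and let $a\in\A[z_1,\dots,z_n]$ have degree at most $2k$. Then $a\in\epsilon(1+|z|^2)^k+\C\otimes\Pos(J)$ for some $\epsilon>0$ if and only if $\inf_{t\in J}a_\varphi(t)(1+|t|^2)^{-k}>0$ for each $\varphi\in\K$.
\end{corollary}

\begin{proof}
Let $e:=(1+|z|^2)^k$. All real polynomials of degree at most $2k$ lie in $O(e)$, and $\A=O(1)$. By \eqref{Oprod}, $a+\lambda e\in\C\otimes\Pos(J)$ for large $\lambda$. Now apply Theorem~\ref{tensor}.
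\end{proof}

For $n=1$ and $J$ closed and unbounded, the condition says that $a>0$ on $\K\times J$ and $a_{2k}>0$ on $\K$. So \cite[Theorem 11.1]{SS} holds without finite generation.

\begin{corollary}\label{gap}
Let $\C$ be as in Theorem~\ref{tensor}, let $J\subseteq\RR^n$ and $a\in\A[z_1,\dots,z_n]$. The set $\{\gamma\in\RR\mid a-\gamma\in\C\otimes\Pos(J)\}$ is either empty or has supremum $\inf_{\K\times J}a$.
\end{corollary}

\begin{proof}
Each element of the set is a lower bound of $a$. If the set is not empty, Theorem~\ref{tensor} with $e=1$ applies to $a-\gamma$ for every $\gamma<\inf_{\K\times J}a$.
\end{proof}

\section{Taylor Positive Polynomials}\label{s:taylor}

From now on $J$ is an infinite closed subset of $\RR$, and $\overline J$ is its closure in the one-point compactification $\RR\cup\{\infty\}$. In this section $\C$ is a generating convex cone in a real vector space $E$, and $a\in E[z]:=E\otimes\RR[z]$. We fix an even number $d\ge\deg a$, and $V$ denotes the space of real polynomials of degree at most $d$.

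Put $\zeta_t(w):=t+w$ for $t\in\RR$, and $\zeta_\infty(w):=1/w$. The sides from which $J$ accumulates at $t\in\overline J$ form the set
\[
\Sigma_t:=\{\sigma\in\{1,-1\}\mid\zeta_t(\sigma w)\in J\text{ for arbitrarily small }w>0\}.
\]
It is empty exactly if $t$ is an isolated point of $J$. We define functionals $D_{t,i}$ on $V$ by
\[
q(t+w)=\sum_{i=0}^dD_{t,i}(q)\,w^i,\qquad w^dq(1/w)=\sum_{i=0}^dD_{\infty,i}(q)\,w^i.
\]
Let $\ord_tq$ be the least $i$ with $D_{t,i}(q)\ne0$. For this $i$ and small $w>0$, the number $q(\zeta_t(\sigma w))$ has the sign of $\sigma^iD_{t,i}(q)$.

\begin{definition}
The polynomial $a$ is \emph{Taylor positive at} $t\in\overline J$ if $D_{t,0}(a)\in\C$ and
\begin{equation}\label{tp}
\sigma^iD_{t,i}(a)\in\C+\Lin\{D_{t,0}(a),\dots,D_{t,i-1}(a)\}\quad\text{for }\sigma\in\Sigma_t,\ i=1,\dots,d.
\end{equation}
It is \emph{Taylor positive on $J$} if this holds at every $t\in\overline J$.
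\end{definition}

The choice of $d$ is irrelevant, since increasing it only inserts an even number of zero coefficients. We set $o_t(j):=j$ if $\Sigma_t$ has one element, and $o_t(j):=2\lfloor j/2\rfloor$ if it has two.

\begin{lemma}\label{basis}
Suppose that $a$ is Taylor positive at $t$ and $\Sigma_t\ne\emptyset$. Then there are a basis $f_{t,0},\dots,f_{t,d}$ of $V$, with dual basis $L_{t,0},\dots,L_{t,d}$, and an open neighbourhood $U_t$ of $t$ such that:
\begin{enumerate}
\item $c_{t,j}:=L_{t,j}(a)\in\C$ for all $j$.
\item $\ord_tf_{t,j}=o_t(j)$, and $f_{t,j}>0$ on $(J\cap U_t)\setminus\{t\}$.
\item $\Lin\{L_{t,j}\mid j<m\}=\Lin\{D_{t,j}\mid j<m\}$ for each value $m$ of $o_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $t$. Fix $\sigma\in\Sigma$. By assumption there are functionals $M_i\in\sigma^iD_i+\Lin\{D_0,\dots,D_{i-1}\}$ with $M_i(a)\in\C$. If $\Sigma=\{\sigma\}$, take $L_j:=M_j$. The dual basis then satisfies $D_l(f_j)=0$ for $l<j$ and $\sigma^jD_j(f_j)=1$, and all claims follow.

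Now let $\Sigma=\{1,-1\}$, and put $G_i:=M_0+\dots+M_i$. For even $i<d$, both elements $\pm D_{i+1}(a)$ lie in $\C+\Lin\{M_0(a),\dots,M_i(a)\}$. Hence, for large $\lambda>0$, the functionals
\[
L_i:=\lambda G_i+D_{i+1},\quad L_{i+1}:=\lambda G_i-D_{i+1}\quad(i<d\text{ even}),\qquad L_d:=2\lambda G_d
\]
satisfy (i). They form a basis and satisfy (iii), because they are block triangular with respect to the $D_i$. For $i=o(j)$ it follows that $D_l(f_j)=0$ for $l<i$ and $D_i(f_j)=G_i(f_j)=1/(2\lambda)$. As $i$ is even, this gives (ii).
\end{proof}

For a cone $\Pi\subseteq V$, let $\Pi^*$ be the cone of functionals on $V$ that are nonnegative on $\Pi$.

\begin{proposition}\label{local}
The following are equivalent:
\begin{enumerate}
\item $a$ is Taylor positive on $J$.
\item $J$ is a union of finitely many sets $Y$ with $a\in\C\otimes\Pos(Y)$.
\item There is a finitely generated cone $\Pi\subseteq V\cap\Pos(J)$ such that $L(a)\in\C$ for all $L\in\Pi^*$.
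\end{enumerate}
In particular, every element of $\C\otimes\Pos(J)$ is Taylor positive on $J$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii), (iii): For $t$ not isolated, Lemma~\ref{basis} gives $a=\sum_jc_{t,j}f_{t,j}\in\C\otimes\Pos(J\cap U_t)$. For isolated $t$, choose $U_t$ with $J\cap U_t=\{t\}$. Again $a\in\C\otimes\Pos(J\cap U_t)$, because $a(t)\in\C$, the cone $\C$ is generating, and $\pm(z-t)^j\in\Pos(\{t\})$ for $j\ge1$. Finitely many sets $U_t$, $t\in T$, cover $\overline J$. This proves (ii).

Define $\Pi$ by the inequalities $L_{t,j}\ge0$ for non-isolated $t\in T$ and $D_{t,0}\ge0$ for isolated $t\in T$. Then $\Pi\subseteq\Pos(J)$. By the theorems of Minkowski and Farkas, $\Pi$ is finitely generated and $\Pi^*$ is generated by the defining functionals. This proves (iii).

(ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(i): In both cases $a(t)\in\C$ for $t\in J$. For $t\in\overline J$ and $\sigma\in\Sigma_t$ put
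\begin{equation}\label{B}
B_i^\lambda:=\sum\nolimits_{l\le i}\lambda^{i-l}\sigma^lD_{t,l},\qquad i=0,\dots,d.
\end{equation}
Suppose $q\neq0$ is nonnegative on a set that accumulates at $t$ from the side $\sigma$. Then the first nonzero number $\sigma^lD_{t,l}(q)$ is positive, so all $B_i^\lambda(q)$ are nonnegative for large $\lambda$. In case (iii) we apply this to the generators of $\Pi$. In case (ii), one of the sets $Y$ accumulates at $t$ from the side $\sigma$. We enlarge $d$ if necessary and apply the observation to the polynomials in a representation of $a$ in $\C\otimes\Pos(Y)$. In either case $B_i^\lambda(a)\in\C$ for all $i$ and large $\lambda$, which gives (i).
\end{proof}

If $\C$ consists of all elements of $\A$ that are nonnegative on $\K$, then (iii) just says that all fibres $a_\varphi$ lie in one finitely generated subcone of $\Pos(J)$.

\section{Strictly Positive Polynomials on Cylinders}\label{s:strict}

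We can now remove the assumption on the leading coefficient.

\begin{theorem}\label{strict}
Let $\C$ be an Archimedean semiring or an Archimedean quadratic module of $\A$, and let $J\subseteq\RR$ be closed and unbounded. For $a=\sum_{i=0}^da_iz^i\in\A[z]$ the following are equivalent:
\begin{enumerate}
\item $a_\varphi(t)>0$ for all $(\varphi,t)\in\K\times J$, and
\begin{equation}\label{lex}
\sigma^ia_i\in\C+\Lin\{a_{i+1},\dots,a_d\}\quad\text{for }\sigma\in\Sigma_\infty,\ i=1,\dots,d.
\end{equation}
\item $a\in\epsilon+\C\otimes\Pos(J)$ for some $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By adding a zero coefficient we may assume that $d$ is even. Note that $D_{\infty,i}(a)=a_{d-i}$.

(ii)$\Rightarrow$(i) follows from Proposition~\ref{local}.

(i)$\Rightarrow$(ii): Choose $\lambda$ with $a_0+\lambda\in\C$. Then $a+\lambda$ is Taylor positive at $\infty$. By Lemma~\ref{basis}, $a+\lambda=\sum_jc_jf_j$ with $c_j\in\C$ and polynomials $f_j$ that are positive on $J$ outside a bounded set. Choose $\beta$ with $f_j+\beta\in\Pos(J)$ for all $j$, and $\lambda'$ with $\lambda'-\beta\sum_jc_j\in\C$. Then
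\[
a+\lambda+\lambda'=\sum\nolimits_jc_j(f_j+\beta)+\Big(\lambda'-\beta\sum\nolimits_jc_j\Big)\in\C\otimes\Pos(J).
\]
Each fibre $a_\varphi$ is a univariate polynomial that is positive on the closed set $J$, so its infimum on $J$ is positive. Theorem~\ref{tensor} with $e=1$ gives (ii).
\end{proof}

If $d$ is even and $a_d>0$ on $\K$, then $a_d\in\C$ and $\C+\RR a_d=\A$, so \eqref{lex} is automatic. This is the case treated in \cite{Po,EP1,SS}.

\begin{example}
Let $\S$ be the semiring of $\RR[x]$ generated by $x$ and $1-x$, so that $\K=[0,1]$. For any $g\in\RR[x]$ and $\delta>0$ we have
\[
x\,(z-g(x))^2+\delta\in\S\otimes\Pos(\RR),
\]
although the leading coefficient vanishes at $0$. Indeed, $a_2=x\in\S$, and $\lambda a_2\pm a_1=x(\lambda\mp2g)\in\S$ for large $\lambda$. In contrast, $(xz-1)^2+\delta$ lies in $\S\otimes\Pos(\RR)$ for no $\delta$, because $-2x\notin\S+\RR x^2$.
\end{example}

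\section{Primitive Polynomials with Zeros}\label{s:prim}

We call $a\in\A[z]$ \emph{primitive} if its coefficients generate the unit ideal of $\A$. For instance, monic polynomials are primitive. The next theorem places no restriction on the zeros of $a$.

\begin{theorem}\label{primitive}
Let $\S$ be an Archimedean semiring of $\A$, and let $J$ be $\RR$ or a closed half-line. For a primitive polynomial $a\in\A[z]$ the following are equivalent:
\begin{enumerate}
\item $a$ is Taylor positive on $J$ with respect to $\S$.
\item $a\in\S\otimes\Pos(J)$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{local}, only (i)$\Rightarrow$(ii) needs proof, so assume (i). We use the notation of Lemma~\ref{basis}. Fix a finite set $T\subseteq\overline J$ containing $\infty$ such that the sets $U_t$, $t\in T$, cover $\overline J$.

A tuple $\nu=(\nu_t)_{t\in T}$ is \emph{admissible} if each $\nu_t$ is a value of $o_t$ and $|\nu|:=\sum_t\nu_t\le d$. In that case
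\[
V_\nu:=\{q\in V\mid\ord_tq\ge\nu_t\text{ for all }t\in T\}
\]
has codimension $|\nu|$ in $V$. We say that $p\in V\cap\Pos(J)$ has \emph{type} $\nu$ if $\ord_tp=\nu_t$ for $t\in T$ and $p>0$ on $J\setminus T$. For such $p$ and any $q\in V_\nu$, the quotient $q/p$ has no pole on $\overline J$. Hence
\begin{equation}\label{type}
V_\nu\subseteq O(p)\quad\text{if $p$ has type $\nu$.}
\end{equation}
For each admissible $\nu$ we fix a polynomial $e_\nu$ of type $\nu$. Up to sign, it is obtained by multiplying $\prod_{t\ne\infty}(z-t)^{\nu_t}$ by a polynomial of degree $d-|\nu|$ without zeros in $J$. Such a polynomial exists also for $J=\RR$, because then $|\nu|$ is even.

\begin{lemma}\label{hermite}
Let $\mu$ be admissible. There are polynomials $h_{t,j}$, for $t\in T$ and $j<\mu_t$, such that
\begin{equation}\label{herm}
q-\sum\nolimits_{t\in T,\,j<\mu_t}L_{t,j}(q)\,h_{t,j}\in V_\mu\quad\text{for all }q\in V,
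\end{equation}
and such that the type of $h_{t,j}$ is obtained from $\mu$ by replacing $\mu_t$ with $o_t(j)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis}(iii), the $|\mu|$ functionals in \eqref{herm} have common kernel $V_\mu$, so they are linearly independent. Let $h_{t,j}\in V$ be a dual family. Then \eqref{herm} holds. Moreover, $\ord_t(h_{t,j}-f_{t,j})\ge\mu_t$, and $\ord_sh_{t,j}\ge\mu_s$ for $s\in T\setminus\{t\}$. Hence $h_{t,j}/e_\mu$ is continuous on $\overline J\setminus\{t\}$ and tends to $+\infty$ at $t$. Adding a large multiple of $e_\mu$ to $h_{t,j}$ preserves \eqref{herm} and makes this quotient strictly positive on $\overline J\setminus\{t\}$. Then $h_{t,j}$ has the stated type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}]
Put $N:=\S\otimes\Pos(J)$ and
\[
g_{t,m}:=\sum_{j:\,o_t(j)\le m}c_{t,j},\qquad g_\nu:=\prod_{t\in T}g_{t,\nu_t},\qquad u:=\sum_{\nu\text{ admissible}}g_\nu e_\nu\in N.
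\]
By \eqref{Oprod}, the spaces $O(c)$ for $c\in\S$ are ideals, and the spaces $O(n)$ for $n\in N$ are $\A$-modules.

\emph{Step 1: $a\in O(u)$.} Let $\m$ be a maximal ideal of $\A$. For each $t\in T$, the $c_{t,j}$ span the same space as the coefficients of $a$. As $a$ is primitive, there is a least index $j_t$ with $c_{t,j_t}\notin\m$. Put
\[
\mu_t:=o_t(j_t),\qquad x:=\prod\nolimits_{t\in T}c_{t,j_t}\in\S\setminus\m.
\]
By Lemma~\ref{basis}(iii), the image of $a$ in $(\A/\m)[z]$ has degree at most $d-\mu_\infty$ and a root of multiplicity at least $\mu_t$ at each finite $t\in T$. This image is not zero, so $\mu$ is admissible. Lemma~\ref{hermite} gives
\begin{equation}\label{dec}
a=\sum\nolimits_{t\in T,\,j<\mu_t}c_{t,j}h_{t,j}+r,\qquad r\in\A\otimes V_\mu.
\end{equation}
By \eqref{Oprod} we have $x\in O(g_\mu)$, and $xc_{t,j}\in O(g_\nu)$ if $\nu$ is the type of $h_{t,j}$. Together with \eqref{type} this yields
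\begin{equation}\label{inO}
x\,(\A\otimes V_\mu)\subseteq O(u),\qquad x\,c_{t,j}h_{t,j}\in O(u).
\end{equation}
Thus $xa\in O(u)$. So the ideal $\{b\in\A\mid ba\in O(u)\}$ lies in no maximal ideal, and $a\in O(u)$.

\emph{Step 2: $a\in N$.} Suppose not, and take $\Phi$ and $\varphi$ from Proposition~\ref{pure}. We use the data of Step 1 for $\m=\ker\varphi$. Then $\varphi(x)>0$, and $r_\varphi=a_\varphi$ by \eqref{dec}. For each $t\in T$ we have $a_\varphi=\sum_j\varphi(c_{t,j})f_{t,j}$ with nonnegative coefficients. By Lemma~\ref{basis}(ii), $a_\varphi$ therefore has type $\mu$. Put
\[
n:=\sum\nolimits_{t\in T,\,j<\mu_t}c_{t,j}h_{t,j}+a_\varphi\in N.
\]
Then $a-n\in(\ker\varphi)\otimes V_\mu$. By \eqref{inO} we get $xn\in O(u)$ and
\begin{equation}\label{Phi}
\Phi(xn)=\Phi(xa)=\varphi(x)\Phi(a)\le0.
\end{equation}

We claim that $g_\nu e_\nu\in O(n)$ for every admissible $\nu$. By \eqref{herm} and Lemma~\ref{basis}(iii),
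\[
e_\nu\in V_\mu+\Lin\{h_{t,j}\mid t\in T,\ \nu_t\le j<\mu_t\}.
\]
Since $a_\varphi$ has type $\mu$, we have $\A\otimes V_\mu\subseteq O(n)$. As $g_\nu$ is a multiple of $g_{t,\nu_t}$, it remains to show that $c_{t,i}h_{t,j}\in O(n)$ whenever $o_t(i)\le\nu_t\le j<\mu_t$. Both $\nu_t$ and $\mu_t$ are values of $o_t$, so these inequalities imply $i<\mu_t$ and $o_t(i)\le o_t(j)$. Hence $h_{t,j}\in O(h_{t,i})$ by \eqref{type}, and $c_{t,i}h_{t,j}\in O(c_{t,i}h_{t,i})\subseteq O(n)$. This proves the claim.

Consequently $\lambda n-u\in N$ for some $\lambda>0$. Multiplying by $x$ and applying $\Phi$ gives $\lambda\Phi(xn)\ge\Phi(xu)=\varphi(x)>0$, which contradicts \eqref{Phi}.
\end{proof}

\section{Denominators and Riesz Interpolation}\label{s:riesz}

In this section $\C$ is again a generating convex cone in a real vector space $E$, for instance an Archimedean semiring. We write $x\preceq y$ for $y-x\in\C$. The cone $\C$ has \emph{Riesz interpolation} if, whenever $x_i\preceq y_j$ for $i,j\in\{1,2\}$, there is $v\in E$ with $x_i\preceq v\preceq y_j$ for all $i,j$.

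For a pointed cone this is equivalent to the \emph{refinement property}: for each equation $\sum_ic_i=\sum_jc_j'$ of finite sums in $\C$ there are $r_{ij}\in\C$ with $c_i=\sum_jr_{ij}$ and $c_j'=\sum_ir_{ij}$. It suffices to check this for two summands on each side. See \cite[Chapter 2]{G}. Following \cite{SS}, a cone $N\subseteq E[z]$ is \emph{$(1+z^2)$-localizable} if $(1+z^2)a\in N$ implies $a\in N$.

\begin{theorem}\label{denom}
For $a\in E[z]$ the following are equivalent:
\begin{enumerate}
\item $a$ is Taylor positive on $J$.
\item $(1+z^2)^\ell a\in\C\otimes\Pos(J)$ for some $\ell\ge0$.
\end{enumerate}
If $J$ is compact, one can take $\ell=0$.
\end{theorem}

\begin{theorem}\label{riesz}
The following are equivalent:
\begin{enumerate}
\item $\C$ has Riesz interpolation.
\item For every infinite closed set $J\subseteq\RR$, the cone $\C\otimes\Pos(J)$ is the set of all polynomials that are Taylor positive on $J$.
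\item For every such $J$, the cone $\C\otimes\Pos(J)$ is $(1+z^2)$-localizable.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a form of the flatness of dimension groups, cf.\ \cite{EHS}. The second is a variant of results of Fuchs and Handelman on polynomial rings; see the appendix of \cite{H}. We include proofs of both.

\begin{lemma}\label{flat}
Suppose that $\C$ is pointed and has Riesz interpolation. For all convex cones $P_1,P_2$ in a real vector space $W$,
\begin{equation}\label{cap}
(\C\otimes P_1)\cap(\C\otimes P_2)=\C\otimes(P_1\cap P_2).
\end{equation}
\end{lemma}

\begin{proof}
First let $P$ be any convex cone, $x\in\C\otimes P$, and $L$ a functional with $L(x)=0$. Write $x=\sum_ic_ip_i+\sum_jc_j'p_j'+x_0$ with $c_i,c_j'\in\C$, $p_i,p_j'\in P$, $L(p_i)=1$, $L(p_j')=-1$ and $x_0\in\C\otimes(P\cap\ker L)$. Then $\sum_ic_i=\sum_jc_j'$. Refinement gives
\[
x=\sum\nolimits_{i,j}r_{ij}(p_i+p_j')+x_0\in\C\otimes(P\cap\ker L).
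\]
(If one of the two sums is empty, all terms of the other vanish, as $\C$ is pointed.)

Now let $x$ lie in the left side of \eqref{cap}. We may assume $\dim W<\infty$. Apply the above to $(x,x)\in\C\otimes(P_1\times P_2)$, successively with finitely many functionals whose common kernel is the diagonal of $W\times W$. This gives $x\in\C\otimes(P_1\cap P_2)$. The other inclusion is trivial.
\end{proof}

Let $\B:=\RR[z]$ if $J$ is compact. Otherwise let $\B$ be the algebra of fractions $p/(1+z^2)^k$ with $\deg p\le2k$. In both cases $\B$ is dense in $C(\overline J,\RR)$, and finitely many Taylor coefficients of its elements can be prescribed at finitely many points of $\overline J$. The cone $\B_+$ of elements that are nonnegative on $J$ is generating and pointed.

\begin{lemma}\label{Bplus}
The cone $\B_+$ has Riesz interpolation.
\end{lemma}

\begin{proof}
Let $x_i\le y_j$ on $J$. We may assume that $Z:=\prod_{i,j}(y_j-x_i)\ne0$, since otherwise some $x_i$ interpolates. Let $J_0:=\{t\in J\mid Z(t)>0\}$, and let $X$ be its closure in $\overline J$. The function $h:=y_1+y_2-x_1-x_2$ is positive on $J_0$. The rational function $v_0:=(y_1y_2-x_1x_2)/h$ satisfies
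\[
v_0-x_i=\frac{(y_1-x_i)(y_2-x_i)}{h},\qquad y_j-v_0=\frac{(y_j-x_1)(y_j-x_2)}{h}.
\]
All elements of $\B$ are bounded on $J$. Hence there is $\delta>0$ with $x_i+\delta Z\le v_0\le y_j-\delta Z$ on $J_0$. In particular, $v_0$ has no pole on $X$.

Choose $r\in\B$ such that $(v_0-r)/Z$ has no pole on $X$ and $r=\max(x_1,x_2)$ on the finite set $J\setminus X$. Choose $b\in\B$ within $\delta$ of $(v_0-r)/Z$ on $X$. Then $v:=r+Zb$ satisfies $x_i\le v\le y_j$ on $J_0$, hence on $X$. It does so on $J\setminus X$ as well, because $Z=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{denom}]
(ii)$\Rightarrow$(i): By Proposition~\ref{local}, $(1+z^2)^\ell a$ is Taylor positive. At each $t\in\overline J$, its expansion is that of $a$ multiplied by a polynomial in $w$ with positive constant term. (At $\infty$ we use $d+2\ell$ in place of $d$.) So the two sequences of Taylor coefficients differ by a triangular transformation with positive diagonal. This does not affect Taylor positivity.

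(i)$\Rightarrow$(ii): Take $\Pi$ from Proposition~\ref{local}(iii). After enlarging it we may assume that it has nonzero generators $v_1,\dots,v_m$ with $m\ge1$. Let $\omega:=1$ if $J$ is compact, and $\omega:=(1+z^2)^{d/2}$ otherwise. We regard the linear map $\iota\colon V\to\B$, $q\mapsto q/\omega$, as an element of $\B\otimes V^*$.

Put $H_k:=\{L\in V^*\mid L(v_k)\ge0\}$. Extend $q_0:=v_k$ to a basis $(q_i)$ of $V$, with dual basis $(q_i^*)$. Then $\iota=\sum_i\iota(q_i)\otimes q_i^*$, where $\iota(q_0)\in\B_+$, $q_0^*\in H_k$ and $\pm q_i^*\in H_k$ for $i\ge1$. Since $\B_+$ is generating, $\iota\in\B_+\otimes H_k$. Lemmas~\ref{flat} and~\ref{Bplus} give $\iota\in\B_+\otimes\bigcap_kH_k=\B_+\otimes\Pi^*$. Thus $a/\omega=\sum_iL_i(a)\,p_i$ with $L_i\in\Pi^*$ and $p_i\in\B_+$. As $L_i(a)\in\C$, clearing denominators gives (ii). For compact $J$ there are none to clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz}]
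Theorem~\ref{denom} shows that (ii) and (iii) are equivalent. The subspace $F:=\C\cap(-\C)$ satisfies $F[z]\subseteq\C\otimes\Pos(J)$, because $\Pos(J)$ is generating. So neither (i) nor (ii) changes when we pass to $E/F$, and we may assume that $\C$ is pointed.

(i)$\Rightarrow$(ii): Combine Proposition~\ref{local}(ii) with Lemma~\ref{flat}.

(ii)$\Rightarrow$(i): Take $J=\ZZ$ and $d=4$. Define $\Lambda=(\Lambda_1,\dots,\Lambda_4)\colon V\to\RR^4$ by
\[
\Lambda(q):=\tfrac1{120}\big(q(0)+5q(4),\ 10q(2),\ 5q(1)+q(5),\ 10q(3)\big).
\]
Fifth differences vanish on $V$, so $\Lambda$ takes values in $H:=\{\xi\in\RR^4\mid\xi_1+\xi_2=\xi_3+\xi_4\}$. The cone $H_+:=H\cap[0,\infty)^4$ is generated by the sums of unit vectors $\mathbf e_i+\mathbf e_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. The polynomials
\begin{align*}
p_{13}&:=(z-2)(z-3)(z^2-5z+10),&p_{14}&:=(z-1)(z-2)(z-5)(z-6),\\
p_{23}&:=(z+1)z(z-3)(z-4),&p_{24}&:=z(z-1)(z-4)(z-5)
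\end{align*}
are nonnegative on $\ZZ$. Direct computation shows that $\Lambda(p_{ij})=\mathbf e_i+\mathbf e_j$ and
\[
p_{13}+p_{24}=p_{14}+p_{23}=2z^4-20z^3+70z^2-100z+60.
\]
Hence $\Lambda$ maps their span $W$ isomorphically onto $H$, and it maps the cone $\Pi$ that they generate onto $H_+$.

Now let $c_1+c_2=c_3+c_4$ in $\C$. There is $a\in E\otimes W$ with $\Lambda_k(a)=c_k$ for all $k$. By Farkas' lemma, each $L\in\Pi^*$ agrees on $W$ with a nonnegative combination of the $\Lambda_k$. So $a$ is Taylor positive on $\ZZ$ by Proposition~\ref{local}. By (ii), $a=\sum_ls_lq_l$ with nonzero $s_l\in\C$ and nonzero $q_l\in\Pos(\ZZ)$. The leading coefficients of the $q_l$ are positive and $\C$ is pointed, so $\deg q_l\le4$. Therefore $\Lambda(q_l)=\sum_{i,j}\beta_{lij}(\mathbf e_i+\mathbf e_j)$ with $\beta_{lij}\ge0$. The elements $r_{ij}:=\sum_l\beta_{lij}s_l\in\C$ refine the given equation.
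\end{proof}

Every increasing union of simplicial cones has the refinement property. By \cite[Section 8]{SS}, Theorem~\ref{riesz} thus describes $\S\otimes\Pos(J)$ completely when $\S$ is generated by the affine functions defining a simplex or a cube.

\section{Sums of Products on Boxes and Strips}\label{s:box}

Let $J_1,\dots,J_n$ be closed intervals of positive length. A \emph{corner} is a choice of $t_k\in\overline{J_k}$ and $\sigma_k\in\Sigma_{t_k}$ for each $k$, where $\Sigma_{t_k}$ refers to $J_k$. Thus there are $2^n$ corners at each interior point. To \emph{expand} $f\in\RR[z_1,\dots,z_n]$ at a corner, substitute $z_k=\zeta_{t_k}(\sigma_kw_k)$, and multiply by $w_k^d$ whenever $t_k=\infty$. Here $d$ is even and sufficiently large. A nonzero term of the resulting polynomial $\sum_\alpha F_\alpha w^\alpha$ is \emph{minimal} if its monomial is divisible by no other monomial that occurs.

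The next theorem describes the sums of products of nonnegative univariate polynomials. Such decompositions are studied in \cite{DKN}. Conditions on minimal exponents also appear in the work of Castle, Powers and Reznick on P\'olya's theorem with zeros \cite{CPR}.

\begin{theorem}\label{box}
Suppose that $J_1,\dots,J_{n-1}$ are compact. For $f\in\RR[z_1,\dots,z_n]$ the following are equivalent:
\begin{enumerate}
\item At every corner, all minimal terms of $f$ have positive coefficients.
\item $f\in\Pos(J_1)\otimes\dots\otimes\Pos(J_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): Fix a corner. A nonzero product $p_1(z_1)\cdots p_n(z_n)$ of nonnegative factors has exactly one minimal term, and its coefficient is positive. In a sum of such products, the minimal ones among these terms cannot cancel, and they divide all other terms. This argument uses only that the factors are nonnegative for small $w_k>0$.

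(i)$\Rightarrow$(ii): We use induction on $n$, the case $n=0$ being trivial. Let $\C:=\bigotimes_{k<n}\Pos(J_k)$ and $J':=\prod_{k<n}J_k$. By Lemmas~\ref{flat} and~\ref{Bplus}, each factor of $\C$ satisfies \eqref{cap}. Applying this factor by factor shows that $\C$ satisfies \eqref{cap}. By Proposition~\ref{local}(ii), it therefore suffices to prove that $f$ is Taylor positive on $J_n$ with respect to $\C$. Fix $t_n$ and $\sigma_n$, and let $B_i^\lambda$ be the functionals \eqref{B} in the variable $z_n$. We show that $B_i^\lambda(f)\in\C$ for all $i$ if $\lambda$ is large.

Fix $t\in J'$. For each corner of $J'$ at $t$, completed by $(t_n,\sigma_n)$, consider the numbers
\[
\sum\nolimits_{\alpha\le\beta}\lambda^{|\beta-\alpha|}F_\alpha,\qquad\beta\in\{0,\dots,d\}^n.
\]
The highest power of $\lambda$ that occurs comes from minimal terms. So all these numbers are nonnegative for some $\lambda=\lambda_t>0$. Put $\phi_j(w):=w^j(1-\lambda_tw)$ for $j<d$ and $\phi_d(w):=w^d$. The numbers with $\beta_n=i$ are the coordinates of $B_i^{\lambda_t}(f)$ in the basis $\prod_{k<n}\phi_{\beta_k}(w_k)$. Hence $B_i^{\lambda_t}(f)$ is a sum of products whose factors are nonnegative for $0\le w_k\le1/\lambda_t$. The same holds for $B_i^\lambda(f)$ with $\lambda\ge\lambda_t$. Indeed, $B_i^\lambda$ is a nonnegative combination of the $B_l^{\lambda_t}$, since the power series $(1-\lambda_tw)/(1-\lambda w)$ has nonnegative coefficients.

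Let $s\in J'$ satisfy $\max_k|s_k-t_k|<1/\lambda_t$. For each corner at $s$, the nearby points in its direction lie in one of the cubes just considered. By the first part of the proof, the minimal terms of $B_i^\lambda(f)$ at this corner are positive for $\lambda\ge\lambda_t$. As $J'$ is compact, one $\lambda$ works for all corners of $J'$. The induction hypothesis gives $B_i^\lambda(f)\in\C$.
\end{proof}

\begin{example}
Theorem~\ref{box} describes the semiring $\S_1=\Pos([-1,1])\otimes\Pos(\RR)$ of the strip from \cite[Section 2]{SS}. The polynomials $x^2+x^2z+z^2$ and $x^2+xz+z^2$ are monic in $z$ and positive on the strip except at the origin. So only the corners at the origin matter. The first polynomial has minimal terms $x^2$ and $z^2$, and it lies in $\S_1$. The second does not, because its minimal term $xz$ is negative at two corners.
\end{example}

\section{Examples Where a Denominator Is Needed}\label{s:ex}

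\begin{example}
(\emph{In Theorem~\ref{primitive} it is not enough that all fibres are nonzero.}) Let $\S\subseteq\RR[x,y,h]$ consist of the polynomials that are nonnegative on
\[
\K:=\{(x,y,h)\in\RR^3\mid|x|+|y|\le h,\ 1\le h\le2\},
\]
and let $a:=(h+x)z^2+2yz+(h-x)$. All fibres of $a$ are nonzero and lie in the cone $\Pi$ generated by $v_1=1$, $v_2=z^2$, $v_3=(z+1)^2$ and $v_4=(z-1)^2$. By Proposition~\ref{local}, $a$ is Taylor positive on $\RR$.

Suppose that $a=\sum_ls_lq_l$ with nonzero $s_l\in\S$ and nonzero $q_l\in\Pos(\RR)$. Then $\deg q_l\le2$. On the four slanted edges of $\K$, the fibres of $a$ are positive multiples of $v_1,\dots,v_4$ respectively. Each $v_i$ spans an extreme ray of the nonnegative polynomials of degree at most $2$. Since $q_l$ is proportional to at most one $v_i$, the polynomial $s_l$ vanishes on three of these edges. It therefore vanishes on three linearly independent lines through the origin, and so it has no terms of degree at most $1$. This is impossible, because $a$ is linear in $(x,y,h)$. Thus $a\notin\S\otimes\Pos(\RR)$.

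Now choose $s_1',\dots,s_4'\in\S$ with $s_i'(\xi_j)=\delta_{ij}$ at four points $\xi_j\in\K$, and put $a':=\sum_is_i'v_i\in\S\otimes\Pos(\RR)$. For a linear functional $L$, each of the conditions $L(a)\in\S$ and $L(a')\in\S$ is equivalent to $L\in\Pi^*$. Hence no criterion that only asks which linear combinations of the coefficients lie in $\S$ can decide membership in $\S\otimes\Pos(\RR)$ for all polynomials.
\end{example}

\begin{example}
(\emph{Theorem~\ref{primitive} does not extend to all closed sets $J$.}) Put $c_1:=2y$, $c_2:=1-y$, $c_3:=x$ and $c_4:=1+y-x$. Let $\S\subseteq\RR[x,y]$ consist of the polynomials that are nonnegative on the trapezoid $\{c_1,\dots,c_4\ge0\}$. As $c_1+c_2=c_3+c_4$, the proof of Theorem~\ref{riesz} provides a polynomial $a$ with $\Lambda_k(a)=c_k$ that is Taylor positive on $\ZZ$. It is primitive, because $c_1/2+c_2=1$.

If $a$ were in $\S\otimes\Pos(\ZZ)$, that proof would give $c_1=r_{13}+r_{14}$ with $0\le r_{1j}\le\min(c_1,c_j)$ on the trapezoid. Then $r_{1j}$ would be divisible by $c_1c_j$, so $c_3$ and $c_4$ would generate the unit ideal. But both vanish at $(0,-1)$.
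\end{example}

\begin{thebibliography}{KMS05}

\bibitem[BSS12]{BSS} Burgdorf, S., C. Scheiderer and M. Schweighofer: Pure states, nonnegative polynomials and sums of squares, Comment. Math. Helv. \textbf{87} (2012), 113--140. Numbering as in arXiv:0905.4161.

\bibitem[CPR11]{CPR} Castle, M., V. Powers and B. Reznick: P\'olya's theorem with zeros, J. Symbolic Comput. \textbf{46} (2011), 1039--1048.

\bibitem[DKN21]{DKN} De las Cuevas, G., A. Klingler and T. Netzer: Polynomial decompositions with invariance and positivity inspired by tensors, arXiv:2109.06680.

\bibitem[EHS80]{EHS} Effros, E.G., D.E. Handelman and C.-L. Shen: Dimension groups and their affine representations, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem[EP18]{EP1} Escorcielo, P. and D. Perrucci: A version of Putinar's Positivstellensatz for cylinders, arXiv:1811.03586.

\bibitem[EP21]{EP2} Escorcielo, P. and D. Perrucci: A few more extensions of Putinar's Positivstellensatz to non-compact sets, arXiv:2105.08785.

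\bibitem[G86]{G} Goodearl, K.R.: \emph{Partially Ordered Abelian Groups with Interpolation}, Amer. Math. Soc., Providence, 1986.

\bibitem[H11]{H} Handelman, D.: Real dimension groups, arXiv:1102.2964.

\bibitem[KMS05]{KMS} Kuhlmann, S., M. Marshall and N. Schwartz: Positivity, sums of squares and the multi-dimensional moment problem II, Adv. Geom. \textbf{5} (2005), 583--606.

\bibitem[M08]{M08} Marshall, M.: \emph{Positive Polynomials and Sums of Squares}, Amer. Math. Soc., Providence, 2008.

\bibitem[M10]{M10} Marshall, M.: Polynomials non-negative on a strip, Proc. Amer. Math. Soc. \textbf{138} (2010), 1559--1567.

\bibitem[NaP69]{NaP} Namioka, I. and R.R. Phelps: Tensor products of compact convex sets, Pacific J. Math. \textbf{31} (1969), 469--480.

\bibitem[NP10]{NP} Nguyen, H. and V. Powers: Polynomials non-negative on strips and half-strips, arXiv:1009.3588.

\bibitem[Po04]{Po} Powers, V.: Positive polynomials and the moment problem for cylinders with compact cross-section, J. Pure Appl. Algebra \textbf{188} (2004), 217--226.

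\bibitem[SW16]{SW} Scheiderer, C. and S. Wenzel: Polynomials nonnegative on the cylinder, arXiv:1607.08705.

\bibitem[S24]{S24} Schm\"udgen, K.: On the Archimedean Positivstellensatz in real algebraic geometry, arXiv:2401.09373.

\bibitem[SS22]{SS} Schm\"udgen, K. and M. Sch\"otz: Positivstellens\"atze for semirings, arXiv:2207.02748.

\bibitem[W26]{W} Wang, J.: Restricted-multiplier Positivstellens\"atze for polynomial optimization with affine parameters, arXiv:2609.33697.

\end{thebibliography}

\end{document}
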